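# Optimal convergence rates of actual play in congestion games with bandit feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Lu asked whether no-regret players who see only their own cost can make the actual play of an atomic congestion game converge quickly to equilibrium. We determine the optimal rate among bounds polynomial in the numbers of players and resources. In every congestion game, our dynamics make the expected Nash gap of the profile played in round $t$ at most $\tilde O(t^{-1/2})$, for every $t$. With noisy costs the rate is $t^{-1/3+\eta}$ for any $\eta>0$. Players use no communication and no shared randomness, and a safeguard gives them sublinear regret against arbitrary opponents. No uncoupled dynamics can improve either exponent.

## 1. Model, previous work and results

There are $n\ge2$ players and $m$ resources. Player $i$ has a set $S_i\subseteq\{0,1\}^m$ of nonempty subsets of resources. The cost functions $c_e:\{1,\dots,n\}\to[0,1]$ are arbitrary. If $n_e(a)$ players use resource $e$ in profile $a$, put

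$$C_i(a)=\sum_{e\in a_i}c_e(n_e(a)),\qquad \operatorname{gap}(a)=\max_i\Big[C_i(a)-\min_{s\in S_i}C_i(s,a_{-i})\Big]\le m .$$

The function $C_i(s,a_{-i})$ is linear in $s$. Rosenthal's potential $\Psi(a)=\sum_e\sum_{j\le n_e(a)}c_e(j)$ lies in $[0,nm]$. When one player deviates, it changes by exactly her change in cost.

In round $t$ the players choose a profile $a^t$, and player $i$ observes one number $y_i^t$.

- **Exact feedback** (the model of [CL, DPS]): $y_i^t=C_i(a^t)$.
- **Noisy feedback** (which includes the model of [CXFD]): $y^t\in[0,m]^n$ is drawn from a distribution that depends only on $a^t$ and has mean $(C_i(a^t))_i$.

A rule is *uncoupled* if a player uses only $n$, $m$, her own strategy set, her own history and random bits.

We measure the gap of the *realized* profile. The Nash gap of a mixed profile is at most the expected gap of a sample from it. Our upper bounds therefore imply the mixed and time-averaged guarantees studied earlier.

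### Previous work

Chen and Lu [CL] prove two convergence theorems. The first concerns nonatomic games, where the problem is convex minimization, and its $1/t$ rate has since been accelerated to $1/t^2$ [VAM].

We improve the second, which concerns atomic games with bandit feedback. It assumes smooth, convex, increasing costs. It shows that the nonatomic potential of the mixed profile comes within $O(\sqrt\chi\,m_0/n)$ of its minimum and stays there. Here $m_0$ is the largest size of a strategy, and each strategy of a player meets at most $\chi$ of her strategies. This error does not vanish with time. The convergence time is proportional to $\max_i|S_i|$, which can be exponential in $m$.

The later bounds that avoid dependence on $|S_i|$ are as follows. Factors polynomial in $n,m$ and logarithms are omitted.

| Work | Games | Feedback | Nash gap | Adversarial regret |
|---|---|---|---|---|
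| Cui et al. [CXFD] | all | noisy bandit | $T^{-1/6}$, time average | none given |
| Panageas et al. [PSV] | all | semi-bandit | $T^{-1/5}$, time average | $T^{4/5}$ |
| Dadi et al. [DPS]; see also [DWY] | all | bandit | $T^{-1/5}$, time average | $T^{4/5}$ |
| Michou et al. [MKF] | symmetric, strictly increasing costs | semi-bandit, loads observed | $t^{-1/3}$, every round | linear without a safeguard |
| **This paper** | all | exact bandit | $t^{-1/2}$, every round | $T^{3/4}$ |
| **This paper** | all | noisy bandit | $t^{-1/3+\eta}$, every round | $T^{2/3+\eta}$ |

The bound of [MKF] also depends on the smallest cost increment. Dadi et al. obtain regret $T^{3/4}$ under a different tuning.

For Markov $\alpha$-potential games, Etesami [E] obtains time-averaged rates $T^{-1/4}$ (episodic) and $T^{-2/15}$ (online). Convergence without rates is known for payoff-based dynamics [MYAS, HCM]. Coordinate ascent outputs an $\epsilon$-equilibrium from $\tilde O(\epsilon^{-3})$ noisy samples, with a factor depending on the number of actions [SMB]. I know of no earlier polynomial rate that holds in every round for general congestion games with bandit feedback.

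### Results

**Theorem 1 (convergence in every round).**

(a) With exact feedback there is an uncoupled rule, the same for all players and using only private randomness, such that in every congestion game and for every $t\ge2$,
$$\mathbb E\operatorname{gap}(a^t)=O\!\left(\frac{n^3m^{3/2}\ln^2t}{\sqrt t}\right).$$
Moreover, there is a random exact pure Nash equilibrium $x^*$ with $\Pr[a^t=x^*]\to1$.

(b) With noisy feedback, for each fixed integer $r\ge1$ there is an uncoupled rule, using private randomness and the player's own index $i$, such that for every $t\ge2$,
$$\mathbb E\operatorname{gap}(a^t)\le \operatorname{poly}(n,m,\ln t)\;t^{-r/(3r+3)} .$$

Constants and polynomials may depend on $r$. Write $\alpha=1/2$ in case (a) and $\alpha=r/(3r+3)$ in case (b). The regret of player $i$ is
$$R_i(T)=\sum_{t\le T}C_i(a^t)-\min_{s\in S_i}\sum_{t\le T}C_i(s,a^t_{-i}).$$

**Theorem 2 (no regret).** For every $\delta\in(0,1/2)$, both rules admit a safeguard with the following properties.

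(i) If all players use it, then with probability at least $1-\delta$ the play coincides forever with that of Theorem 1.

(ii) Against arbitrary adaptive opponents, with probability at least $1-\delta$, for all $T$,
$$R_i(T)\le\operatorname{poly}(n,m,\ln(T/\delta))\;T^{\max\{1-\alpha,\,(1+\alpha)/2\}}.$$

**Theorem 3 (lower bounds).** Take any uncoupled rules and any sufficiently large $T$. The players may also know $T$, their indices and all cost functions, and may share randomness.

(a) With exact feedback, some two-player game with linear costs and $m=O(\ln T)$ has
$$\mathbb E\sum_{t\le T}\operatorname{gap}(a^t)=\Omega(\sqrt T/\ln^2T).$$

(b) With noisy feedback, some three-player game with affine mean costs and $m=O(\ln T)$ has, with probability $1-o(1)$,
$$\min_{t\le T}\operatorname{gap}(a^t)=\Omega(T^{-1/3}/\ln^2T).$$

So the exponents $1/2$ and $1/3$ are optimal among bounds polynomial in $n$ and $m$, even for time averages. The centralized algorithm of [CXFD] plays pure profiles and has average gap $\tilde O(T^{-1/2})$ under noise. Theorem 3(b) thus separates centralized from uncoupled learning.

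Theorem 1(a) reaches gap $\epsilon$ after $\tilde O(n^6m^3/\epsilon^2)$ rounds. Theorem 2 of [DPS] needs order $n^{13}m^{13}/\epsilon^5$ rounds for the time average.

**Chen and Lu's measure.** In their setting $c_e(j)=f_e(j/n)$, with $f_e$ nondecreasing and $\beta$-Lipschitz, and $\Phi(a)=\sum_e\int_0^{n_e(a)/n}f_e$. Let $\Phi^*$ be the minimum over fractional flows. Convexity gives
$$\Phi(a)-\Phi^*\le\frac1n\sum_i\max_{s\in S_i}\Big[C_i(a)-\sum_{e\in s}f_e\big(n_e(a)/n\big)\Big]\le\operatorname{gap}(a)+\frac{\beta m_0}n .$$
Hence Theorem 1 also gives their potential bound in expectation, without the factor $\sqrt\chi$ and without dependence on $|S_i|$.

**Scope.** Theorem 1 bounds an expectation in each round; individual exploration rounds can have a large gap. Theorem 3 concerns realized profiles and does not rule out faster rates for mixed profiles. The regret exponents are not claimed to be optimal.

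**The main idea.** Along best-response dynamics the gaps have bounded expected sum. They are not monotone, however: one small improvement can enable a large one. Ordinary Poisson clocks blur the time of the $j$-th move by only about $\sqrt j$ moves. We let each player choose a private random *speed*, once. Scaling all speeds together preserves the order of the moves and shifts the $j$-th move by order $j$ moves. This turns a bound on the sum of the gaps into a bound for each round.

## 2. The dynamics

Take $r=1$ for exact feedback. Rounds are grouped into blocks $b=1,2,\dots$. Define
$$\mu_b=\frac{10^{-4}}{n}\big(b\ln^2(b+2)\big)^{-1/(r+1)},\qquad u_b=\sum_{j\le b}\mu_j,\qquad \rho(k)=\frac1{nm(k+3)\ln^2(k+3)} .$$

Player $i$ draws a speed $v_i$ uniformly from $[1,2]$ and simulates a Poisson clock of rate $v_i$. Its rings in $(u_{b-1},u_b]$ belong to block $b$, and they trigger *revisions*. She keeps a *baseline* $x_i\in S_i$, as in [MYAS], which is initially arbitrary. She also keeps a counter $k_i$ of completed revisions.

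She fixes a barycentric spanner $B_i\subseteq S_i$ [AK]. This is a basis of the span of $S_i$ in which every $s\in S_i$ has coordinates in $[-2,2]$.

In each round she has an *intended* action, which is $x_i$ outside revisions. Independently, with probability $\rho(k_i)$, she *audits*: she plays a uniformly random element of $B_i$ instead. Audits are needed only for Theorem 2.

### Exact feedback

Each block has $m$ rounds. A player with at least one ring in the block revises once. She intends each element of $B_i$ once, in a fixed order, and $x_i$ in any remaining rounds.

At the end of the block she increments $k_i$. If she did not audit, she also interpolates her observations by a linear function and moves $x_i$ to a minimizer over $S_i$. She keeps $x_i$ if it is already a minimizer. This rule needs only linear algebra and linear optimization over $S_i$.

### Noisy feedback

We use the following standard consequence of [APS]. Suppose that choosing $s\in S\subseteq\{0,1\}^m$ yields an observation in $[0,m]$ with conditional mean $\langle s,\theta\rangle$, for a fixed $\theta\in[0,1]^m$. Then some algorithm has expected *average* regret over $k^2$ rounds at most
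$$\varepsilon(k)=\kappa\ln^2(8k)/k,\qquad\kappa=\operatorname{poly}(m).$$
The function $\varepsilon$ is decreasing. For exact feedback we set $\varepsilon\equiv0$.

A player's $k$-th revision has three parts.

1. She waits for a uniformly random number of rounds in $\{0,\dots,k^2-1\}$.
2. She runs a fresh copy of the bandit algorithm for $k^2$ rounds to choose her intended actions. When she audits, she feeds it the observation $0$.
3. She sets $x_i$ to the intended action of a uniformly random one of these $k^2$ rounds, and increments $k_i$.

Revisions must not overlap, and their order must not reveal the common scale of the speeds. The next lemma, a variant of permutation-fair dice, arranges both.

**Lemma 4.** There is a sequence of $M\le2r^2n^{r+1}$ slots, each owned by one player, and distributions $\mathcal D_{i,j}$ on the $j$-element sets of slots of player $i$, for $j\le r$, with the following property. If $\sum_ij_i\le r$ and each player $i$ independently draws from $\mathcal D_{i,j_i}$, then the owners of the chosen slots appear in a uniformly random order.

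*Proof.* Initially let $\mathcal D_{i,j}$ choose $j$ independent uniform points of $[0,1]$. The order is then uniform. We replace these distributions one at a time, preserving the probability of every word of owners of length at most $r$. There are fewer than $2n^r$ such words.

Only words with exactly $j$ letters $i$ involve $\mathcal D_{i,j}$. Their probabilities form the $\mathcal D_{i,j}$-mean of a bounded vector-valued function. Such a mean lies in the convex hull of the values taken on any set of probability one. By Carathéodory's theorem we can therefore use at most $2n^r$ tuples, each with distinct coordinates that avoid all points used earlier.

At the end, at most $nr\cdot r\cdot2n^r$ points are in use. In increasing order, they are the slots. ∎

Block $b$ consists of these $M$ slots, each lasting $2(rb)^2$ rounds. A player with $j\le r$ rings in the block draws her slots from $\mathcal D_{i,j}$ and revises once in each. A player with more than $r$ rings does not revise. Her counter is at most $rb$ by the end of block $b$, so every revision fits in its slot.

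## 3. Proof of Theorem 1

### 3.1 Separating the scale of the speeds

For every measurable $F\ge0$,
$$\int_{[1,2]^n}F(v)\,dv\le2n\sup_{\omega\in[1,2]^n}\int_{1/2}^1F(\lambda\omega)\,d\lambda. \tag{1}$$
Indeed, on the region where $v_i$ is the largest coordinate, substitute $v=\lambda\omega$ with $\omega_i=2$. Then $\lambda\in[1/2,1]$, $\omega\in[1,2]^n$, and the Jacobian is $2\lambda^{n-1}\le2$.

Fix $\omega$, and let $\sigma=(\sigma_1<\sigma_2<\cdots)$ be a Poisson process of rate $W=\sum_i\omega_i\in[n,2n]$. At speeds $\lambda\omega$, we may place ring $j$ at time $\sigma_j/\lambda$. Its owner is chosen independently and equals $i$ with probability $\omega_i/W\ge1/(2n)$.

The *state* $z$ consists of all baselines and counters. In a *regular step*, a player $I$ is drawn with these probabilities and she alone revises. A block is *crowded* if it has more than $r$ rings in total.

Given $\sigma$ and $\lambda$, the states at block boundaries form a Markov chain with two kinds of transition.

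- An uncrowded block with $j$ rings performs $j$ regular steps. For noisy feedback this follows from Lemma 4.
- A crowded block with $j$ rings applies a kernel determined by $j$ and $\omega$. It never decreases a counter.

**Neither kernel depends on $b$ or $\lambda$**, because revision lengths and audit probabilities depend only on the counters.

A *pattern* $P$ is a finite family of disjoint intervals of ring indices, each of size greater than $r$. It defines a chain in which each interval is one crowded block and every other index is a regular step. Let $z_j^P$ be the state after index $j$, and $z_0^P$ the initial state. Non-final indices of intervals have no state and are omitted from all sums. Put
$$\bar\rho(z)=\sum_i\rho(k_i),\qquad h(z)=\operatorname{gap}(x)+m\bar\rho(z)\le2m .$$

**Lemma 5.** For every initial state, pattern $P$ and $K\ge0$,
$$\mathbb E\sum_{j\le K}h(z_j^P)\le(1+|P|)\,\Gamma(K).$$
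Here $\Gamma(K)$ is a constant multiple of $n^2m$ for exact feedback, and of $n^2(m+\kappa)\ln^3(K+2)$ for noisy feedback.

*Proof.* Suppose that player $i$ revises alone from state $z$, obtaining $x_i'$. We claim that
$$\mathbb E\,C_i(x_i',x_{-i})-\min_sC_i(s,x_{-i})\le\varepsilon(k_i+1)+2m^2\bar\rho(z).$$

With exact feedback she finds a best response unless somebody audits during the block. That has probability at most $m\bar\rho(z)$.

With noisy feedback, the observations fed to her algorithm have mean $\langle s,\theta\rangle$ for a $\theta\in[0,1]^m$ that is fixed throughout the revision. This mean differs from $C_i(s,x_{-i})$ by at most $m\bar\rho(z)$. The claim follows from the regret bound and part 3 of the revision.

A regular step therefore satisfies
$$\frac{\operatorname{gap}(x)}{2n}\le\mathbb E\big[\Psi(x)-\Psi(x')+\varepsilon(k_I+1)\mid z\big]+2m^2\bar\rho(z).$$

Sum this over the regular steps that leave states $z_j^P$ with $j\le K$. The potential differences total at most $nm(1+|P|)$. Each counter value of each player is used at most once, so the $\varepsilon$-terms total at most $n\sum_{k\le K+1}\varepsilon(k)$.

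For the same reason $\sum\rho(k_I)\le n\sum_{k\ge0}\rho(k)\le2/m$. Since $\bar\rho(z)\le2n\,\mathbb E[\rho(k_I)\mid z]$, we get $\mathbb E\sum\bar\rho(z)\le4n/m$.

At most $|P|$ states are followed by a crowded block, and each contributes at most $2m$. ∎

### 3.2 Few patterns occur

Let $N_b$ count the points of $\sigma$ in $(u_{b-1},u_{b+1}]$, and put $D=\sum_bN_b\mathbf 1[N_b>r]$.

**Lemma 6.** At most $D$ ring indices lie in a crowded block for some $\lambda\in[1/2,1]$. Moreover, $\mathbb E\,36^D=O(1)$.

*Proof.* The rings of block $b$ correspond to the points of $\sigma$ in $(\lambda u_{b-1},\lambda u_b]$. This interval lies in $(0,u_b]$ and has length at most $\mu_b$. Since $\mu$ is decreasing, it is contained in some $(u_{b'-1},u_{b'+1}]$. This proves the first claim.

The variable $N_b$ is Poisson with mean at most $4n\mu_b$. With $A=36^2$,
$$\mathbb E\,A^{N_b\mathbf 1[N_b>r]}\le1+\sum_{j>r}\frac{(4nA\mu_b)^j}{j!}\le1+\frac2{b\ln^2(b+2)} .$$
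The product of these bounds converges. The $N_b$ with $b$ odd are independent, and so are those with $b$ even. Cauchy–Schwarz gives the second claim. ∎

### 3.3 The gap in a fixed round

The bounds are trivial in block 1, so let round $t$ lie in block $b\ge2$. Put $u=u_{b-1}$. Let $K(\cdot)$ be the counting function of $\sigma$, and let $P(\lambda)$ be the pattern of the crowded blocks before block $b$. Write $\phi_P(j)=\mathbb E\,h(z_j^P)$, with $\phi_P(j)=0$ at omitted indices. For fixed $P$, this function depends on neither $\sigma$ nor $\lambda$.

Call block $b$ *bad* if it has a ring (exact feedback) or is crowded (noisy feedback). These events have probability at most $2n\mu_b$ and $(2n\mu_b)^{r+1}$ respectively. In each case a bad block contributes at most $m\,b^{-r/(r+1)}$ to the expected gap.

If block $b$ is not bad, we claim that
$$\mathbb E[\operatorname{gap}(a^t)\mid\sigma]\le2\sum_{l=0}^r\phi_{P(\lambda)}\big(K(\lambda u)+l\big). \tag{2}$$

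The state in round $t$ is one of the $r+1$ states on the right. One copy of the sum therefore pays for audits, and for the case that the intended profile is the baseline profile.

The remaining case is that round $t$ falls in the bandit run of a revision, say of length $k^2$. Because of the random wait, each position of that run falls on round $t$ with probability at most $1/k^2$, independently of what happens in the run. The next baseline profile is the intended profile at a uniformly random position. So this revision contributes at most the expected gap of the next baseline profile. The second copy of the sum pays for these terms, which proves (2).

Now fix $\sigma$ and vary $\lambda$. Let $\xi$ be the length of the longest subinterval of $[0,u]$ that contains no point of $\sigma$. For each $j$, the set of $\lambda$ with $K(\lambda u)=j$ has measure at most $\xi/u$.

By Lemma 6, $P(\lambda)$ takes at most $3^D$ values: each relevant index is uncovered, starts an interval, or continues one. Also $|P(\lambda)|\le D$. Sum over these patterns and apply Lemma 5. The integral over $\lambda$ of the right side of (2) is then at most
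$$2(r+1)\,\frac{\xi}{u}\,6^D\,\Gamma\big(K(u)+r\big). \tag{3}$$

We have $nu\le b$ and $\Pr[\xi>y]\le(2u/y)e^{-ny/2}$, so $\|\xi\|_4=O(\ln b/n)$. The variable $K(u)$ is Poisson with mean at most $2b$, so $\|\Gamma(K(u)+r)\|_4=O(\Gamma(b))$. Lemma 6 gives $\|6^D\|_2=O(1)$. Finally,
$$u\ge(b-1)\mu_b=\Omega\big(b^{r/(r+1)}/(n\ln b)\big).$$

Apply Hölder's inequality to (3). Then apply (1), with $F(v)$ the expected gap in round $t$ at speeds $v$. The result is
$$\mathbb E\operatorname{gap}(a^t)=O\big(n\,\Gamma(b)\,b^{-r/(r+1)}\ln^2b\big).$$
For exact feedback $b=\lceil t/m\rceil$. For noisy feedback $b\le t\le2Mr^2b^3$. Both rates follow.

### 3.4 Convergence to an exact equilibrium

Consider exact feedback, and take $\omega=v$ and $\lambda=1$. By Lemma 6 there are almost surely finitely many crowded blocks. Given $v$ and $\sigma$, Lemma 5 yields $\mathbb E\sum_{j\ge0}h(z_j)<\infty$.

There are finitely many profiles, so the baseline profile eventually has gap zero. Also $\mathbb E\sum_jm\bar\rho(z_j)<\infty$, so only finitely many revisions are disturbed by an audit. After that, the tie-breaking rule keeps the baseline profile at one equilibrium $x^*$.

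The counters tend to infinity and $\mu_b\to0$. Hence the probability of an audit or a revision in round $t$ tends to zero, and $\Pr[a^t=x^*]\to1$. ∎

## 4. Proof of Theorem 2

We use the familiar device of monitoring regret and switching algorithms; compare [SALS, MKF].

In this section $\lesssim$ hides a factor $\operatorname{poly}(n,m,\ln(T/\delta))$. "With high probability" means with failure probability at most a small constant times $\delta/(nT^2)$. This allows union bounds over players and over $T$.

**Step 1: the total gap in self-play.** Let round $T$ lie in block $b$, and take $\omega=v$ and $\lambda=1$. Define $\xi$ on $[0,u_b]$ and put $K=K(u_b)$. By the tail bounds above and the Poisson tail bound, with high probability
$$D\lesssim1,\qquad \xi\lesssim1,\qquad K\lesssim b^{r/(r+1)}\lesssim T^\alpha.$$
Condition on $v$ and on such a $\sigma$.

For $j\le K$ let $g_j=h(z_j)$. With noisy feedback, if a regular step leaves $z_j$, add to $g_j$ the average gap of the intended profiles in its bandit run. The added term has the same conditional mean as the gap of the next baseline profile.

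Thus $0\le g_j\le3m$. By Lemma 5, the conditional expectation of the remaining sum is always at most $H=2(1+D)\Gamma(K+1)$. Apply Markov's inequality each time the sum has grown by $2H$. This gives
$$\Pr\Big[\sum_j g_j>l(2H+3m)\Big]\le2^{-l},$$
so $\sum_jg_j\lesssim1$ with high probability.

Each state, together with the revision that ends it, lasts at most $\xi/\mu_b+2$ blocks. That is $\lesssim T^{1-\alpha}$ rounds. Crowded blocks, and with exact feedback all revision blocks, occupy $\lesssim T^{1-\alpha}$ rounds in total. Hence the gaps of the intended profiles and the audit probabilities both sum to $\lesssim T^{1-\alpha}$.

By Freedman's inequality the number of audits obeys the same bound. So there is a nondecreasing function $G(T)\lesssim T^{1-\alpha}$, independent of the game, such that with probability at least $1-\delta/2$,
$$R_i(T)\le\sum_{t\le T}\operatorname{gap}(a^t)\le G(T)\qquad\text{for all }i,T. \tag{4}$$

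**Step 2: estimating regret.** Now let the opponents be arbitrary, and let $p_t$ be the audit probability of player $i$ in round $t$. If she audits, define $\hat c_t(s)$ as $|B_i|y_i^t/p_t$ times the coordinate of $s$ at the basis element she played. Otherwise put $\hat c_t=0$.

Given the past and $a_{-i}^t$, the variable $\hat c_t(s)$ has mean $C_i(s,a^t_{-i})$. Its absolute value is at most $2m^2/p_t$, and its second moment is at most $4m^4/p_t$. Her counter never exceeds the number of her own rings, so with high probability $1/p_t\lesssim T^\alpha$ for all $t\le T$.

Put $\hat R_i(T)=\sum_{t\le T}y_i^t-\min_s\sum_{t\le T}\hat c_t(s)$. Apply Freedman's inequality with a union bound over at most $2^m$ strategies. With probability at least $1-\delta/(2n)$,
$$|\hat R_i(T)-R_i(T)|\le\mathcal E(T)\qquad\text{for all }T, \tag{5}$$
where $\mathcal E(T)\lesssim T^{(1+\alpha)/2}$ is nondecreasing and independent of the game.

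**Step 3: the safeguard.** The player abandons the rule as soon as $\hat R_i(T)>G(T)+\mathcal E(T)$. By (4) and (5), in self-play nobody does so, with probability at least $1-\delta$. This proves (i).

Against arbitrary opponents, (5) bounds her regret up to the switch by $G(T)+2\mathcal E(T)+m$.

After the switch she uses epochs of doubling length $N$. In each epoch she audits with probability $p=N^{-1/3}$. Otherwise she samples from exponential weights on the estimates $\hat c_t$, with learning rate $\zeta=N^{-2/3}$.

With high probability there are $\lesssim N^{2/3}$ audits. On any initial part of the epoch, the standard bound for exponential weights then limits the regret on the estimates to
$$\frac m\zeta+\frac\zeta2\sum_t\max_s\hat c_t(s)^2\lesssim N^{2/3}.$$
The audits cost $\lesssim N^{2/3}$. By Freedman's inequality, the estimation and sampling errors are $\lesssim\sqrt{N/p}=N^{2/3}$. Regret is subadditive over intervals, so (ii) follows. ∎

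## 5. Proof of Theorem 3

We simulate the dynamics by a communication protocol, in the tradition of [HM]. Hiding a path in a potential is an idea used in [BDN, BR]. The hybrid argument below is modelled on pointer chasing [NW, Y]. The notation in this section is independent of Sections 2–4.

### 5.1 A hidden path

A *name* is an element of $\{0,1\}^d$, and an *arc* is a pair $x=(x^-,x^+)$ of names. There are $L$ layers, each a list of $q$ independent uniform arcs.

Independently draw uniform names $w_0,\dots,w_L$ and uniform positions $J_1,\dots,J_L\in[q]$. Call this collection $\Theta$. To *plant* layer $\ell$ is to overwrite its entry $J_\ell$ by $p_\ell=(w_{\ell-1},w_\ell)$. In the true input every layer is planted.

Layer $\ell$ is given to party $o(\ell)$, where $o(\ell)\ne o(\ell+1)$. Everyone knows $w_0$. The parties have public coins. They write messages of fixed lengths on a blackboard, in a fixed speaking order, using $C$ bits in total.

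**Lemma 7.** Suppose that $o(1),\dots,o(L)$ is not a subsequence of the speaking order. Then a list of $Q$ names computed from the blackboard, the coins and $w_0$ contains $w_L$ with probability at most $L\sqrt{C/q}+Q2^{-d}$.

*Proof.* Fix the coins. Put $\tau_0=0$. Let $\tau_h$ be the first turn after $\tau_{h-1}$ at which $o(h)$ speaks, or $\infty$ if there is none. Let $\Pi_h$ consist of the messages before turn $\tau_h$.

Compare the law of $(\Theta,\Pi_h)$ when exactly layers $1,\dots,h$ are planted with its law when exactly layers $1,\dots,h-1$ are planted. Let $\Delta_h$ be their total variation distance. Clearly $\Delta_1=0$. We show that $\Delta_h\le\Delta_{h-1}+\sqrt{C/q}$.

Given $\Theta$, the inputs of the parties are independent. The probability of a partial transcript is therefore a product with one factor for each party. Planting layer $h$ changes only the factor of $o(h)$. That party does not speak in turns $\tau_{h-1},\dots,\tau_h-1$, so $\Delta_h$ is unchanged if we replace $\Pi_h$ by $\Pi_{h-1}$.

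Let $P_{ij}$ be the law of $(\Theta,\Pi_{h-1})$ when we plant layers $1,\dots,h-2$, together with layer $h-1$ if $i=1$ and layer $h$ if $j=1$. Unplanted lists have full support, so we can write $P_{10}=fP_{00}$ and $P_{01}=gP_{00}$. The two layers have different owners, so $P_{11}=fgP_{00}$. With expectations under $P_{00}$,
$$\Delta_h=\mathbb E[f(1-g)_+]\le\mathbb E(f-1)_++\mathbb E(1-g)_+=\Delta_{h-1}+\operatorname{TV}(P_{01},P_{00}).$$

Let $U$ consist of the entries of $\Theta$ with index at most $h-2$. In the experiments $01$ and $00$, the inputs and $U$ have the same joint law, and $J_h$ is independent of them. Given $U$, the entries $X_1,\dots,X_q$ of layer $h$ are independent and uniform. The only difference is that $p_h=X_{J_h}$ in experiment $01$, whereas $p_h$ is independent and uniform in experiment $00$. Hence
$$\operatorname{KL}(P_{01}\|P_{00})=\frac1q\sum_jI(X_j;\Pi_{h-1}\mid U)\le\frac1qI(X_1,\dots,X_q;\Pi_{h-1}\mid U)\le\frac Cq .$$
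Pinsker's inequality completes the induction.

By hypothesis $\tau_L=\infty$, so $\Pi_L$ is the whole transcript. When layer $L$ is not planted, $w_L$ is independent of $(w_0,\Pi_L)$. ∎

Take $q=T^6$ and $d=\lceil15\log_2T\rceil$. Our protocols will have $L\le T$ and $C,Q\le T^3$, so the bound of Lemma 7 is $o(1)$.

With probability $1-o(1)$ the input is *generic*: all $2qL$ endpoints are distinct, apart from the coincidences $p_\ell^+=p_{\ell+1}^-$. We analyse the games on generic inputs. On an input or history where the simulated rule is undefined, a party acts arbitrarily.

### 5.2 Encoding by resources

Write $\operatorname{dist}$ for Hamming distance and $\ell(x)$ for the layer of an arc. Our games are sums of a constant number of terms of two kinds. A resource of *weight* $\gamma$ costs $\gamma$ times its load.

- **Pair terms.** Two players supply names $w$ and $w'$, and both pay $\gamma\operatorname{dist}(w,w')$. Either may abstain, as determined by her own strategy, and the term is then zero. Use $2d$ resources $(j,\text{bit})$ of weight $\gamma$. The first player takes all $(j,w_j)$ and the second takes all $(j,1-w'_j)$. An abstaining player takes $d$ private resources of weight $\gamma$.
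- **Private terms** $\gamma(L-\ell(x))$. For binary digit $j$ of $L-\ell(x)$, the player takes a private resource of weight $\gamma2^j$ if the digit is $0$, and one of weight $\gamma2^{j+1}$ if it is $1$.

This realizes the stated costs, up to an additive constant for each player, with $O(d)$ resources. All strategies of a player have the same size. The cost functions do not depend on the input, and each strategy set depends only on its owner's input.

### 5.3 Exact feedback

Put $R=\lceil\sqrt T\rceil$ and $L=2R+1$. Player 1 chooses an arc $x$ from the odd layers. Player 2 chooses an arc $y$ from the even layers, or the extra arc $p_0=(w_0,w_0)$ of layer $0$.

Call $p_0$ and $p_1$ the *roots*; their owners recognize them from $w_0$. Put $\nu=1$ on roots and $\nu=2d$ on all other arcs. Each player pays $L$ minus the layer of her own arc, plus the penalty
$$2L\,\nu(x)\nu(y)\cdot\begin{cases}\operatorname{dist}(x^+,y^-)&\text{if }\ell(y)\equiv\ell(x)+1\pmod4,\\ \operatorname{dist}(y^+,x^-)&\text{otherwise.}\end{cases}$$
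The penalty is a sum of pair terms, indexed by the residues mod 4 and the root status of the two arcs. Dividing by $Z=16Ld^2$ puts all resource costs in $[0,1]$. The gains below are stated before this division.

*A positive penalty forces a large gap.* If neither arc is a root, the penalty is at least $8Ld^2$, and switching to a root reduces it to at most $4Ld^2$. If exactly one arc is a root, the penalty is at least $4Ld$, and the other player removes it by switching to her root. In both cases someone gains at least $3Ld$. The gap is thus at least $3/(16d)$.

*A zero penalty leaves a small gap.* The penalty vanishes exactly when the arcs are $p_\ell$ and $p_{\ell+1}$ for some $\ell$. Unless one of them is $p_L$, the holder of $p_\ell$ gains $2$ by moving to $p_{\ell+2}$. The gap is then at least $2/Z$.

We simulate the play in $R$ stages, treating all random bits as public coins. In each stage, each player posts the arcs she would play through round $T$ if she met no further penalty. She can compute them, because without a penalty her feedback depends only on her own arc.

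The two plans are correct up to and including the first round in which they produce a positive penalty. That round and its feedback are now public, and the next stage starts from there.

The protocol has $2R<L$ turns and uses $O(RTd)$ bits. By Lemma 7, with probability $1-o(1)$ the arc $p_L$ is never posted. On that event, for a generic input, there are two cases.

- At least $R$ rounds have a positive penalty. Then the total gap is at least $3R/(16d)$.
- Fewer than $R$ rounds do. Then the protocol reproduces all $T$ rounds, $p_L$ is never played, and the total gap is at least $2T/Z$.

Both bounds are $\Omega(\sqrt T/\ln^2T)$. Averaging over the input gives a fixed game, which proves (a).

### 5.4 Noisy feedback

Put $R=\lceil T^{1/3}\rceil$ and $L=3R+4$. Player $i\in\{1,2,3\}$ owns the layers congruent to $i$ mod 3.

Player 1 plays the root $x=p_1$, or another arc $x$ together with a selector $j\in\{0,1\}$. Player 2 plays an arc $y$. Player 3 plays a pair of arcs $(z_0,z_1)$. The terms are:

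| Paid by | Term |
|---|---|
| players 1 and 2 | $3d\operatorname{dist}(x^+,y^-)$ |
| players 2 and 3 | $\operatorname{dist}(y^+,z_0^-)+\operatorname{dist}(y^+,z_1^-)$ |
| players 3 and 1 | $6d^2L\operatorname{dist}(z_j^+,x^-)$, or $0$ if $x$ is the root |
| player 1 | $2d^2(L-\ell(x))$ |

*Every pure equilibrium has $x=p_L$.* If the third term were positive, switching to the root would gain player 1 at least $6d^2L-2d^2L-3d^2>0$. So in equilibrium it vanishes, and genericity gives $x=p_\ell$ for some $\ell$.

Suppose $\ell<L$. Player 2 pays at most $2d$ with $p_{\ell+1}$ and at least $3d$ with any other arc, so $y=p_{\ell+1}$. At least one arc $z_{j'}$ is not selected. It affects only the second term, so $z_{j'}=p_{\ell+2}$. Player 1 then gains at least $6d^2-3d^2>0$ by moving to $(p_{\ell+3},j')$, a contradiction.

Costs are integers, so every profile with $x\ne p_L$ has gap at least $1$.

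*The noise.* Put $Z=12d^2L$. In each round, a resource of weight $\gamma$ and load $k$ independently draws a Bernoulli cost with mean $\frac13+\frac{\gamma k}{3Z}\le\frac23$. Each player observes the sum over her resources. All her strategies have the same size, so profiles with $x\ne p_L$ now have gap at least
$$1/(3Z)=\Omega(T^{-1/3}/\ln^2T).$$

Player 2 affects only the $6d$ resources of the first two rows of the table. Call these *weak*. Their means lie within $1/(6dL)$ of $1/3$.

*The protocol.* We simulate $R$ phases of $L^2$ rounds each, which cover the first $T$ rounds. Player 2 will speak only once per phase. The method is rejection sampling; compare [BM].

Treat all the players' random bits as public coins. Call the vector of all Bernoulli draws in a round, including those of unused resources, its *outcome*. A player's action is a function of her input, the coins and the past outcomes.

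In each phase, players 1 and 3 generate $L^3$ independent trial continuations of length $L^2$, posting their actions round by round. Trial outcomes are drawn with fresh public coins. Weak resources use mean $1/3$. All other resources use their true means, which the posted actions determine.

Player 2 can compute what she would have played in each trial. She therefore knows the likelihood ratio $\Lambda$ of the true law to the trial law at that trial's outcomes. Each weak draw multiplies the second moment of $\Lambda$ by at most $1+\frac92(6dL)^{-2}$. Under the trial law,
$$\mathbb E\Lambda^2\le\Big(1+\frac1{8d^2L^2}\Big)^{6dL^2}\le2 .$$

She accepts each trial independently with probability $\min(\Lambda/L^2,1)$. She announces the first accepted trial, or an arbitrary one if none is accepted. That trial becomes the history of the phase.

We have $\mathbb E(\Lambda-L^2)_+\le2/L^2$. The law of an accepted trial and the true law both dominate $\min(\Lambda,L^2)$ times the trial law. They are therefore within $2/L^2$ in total variation. The probability that no trial is accepted is at most $e^{-L/2}$. Over all $R$ phases the simulation error is $o(1)$.

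The protocol has a fixed speaking order and uses $O(RL^5d)\le T^3$ bits. Player 2 owns $R+1$ layers but speaks only $R$ times. By Lemma 7, with probability $1-o(1)$ player 1 does not play $p_L$ in the first $T$ rounds. Averaging over the input gives a fixed game, which proves (b). ∎
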